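# The Erdős–Gyárfás conjecture holds for all but finitely many connected vertex-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkhart proved that Cayley graphs of degree at least three on groups of odd order, or on nilpotent groups, contain a cycle whose length is a power of two. We prove this for every sufficiently large connected vertex-transitive graph of degree at least three, with no assumption on the group. Unless it is cubic and has a 4-cycle, such a graph contains cycles of all even lengths in an interval $[\ell,\ell^t]$, where $t\to\infty$ with the number of vertices. We also prove the conjecture, with no restriction on size, for graphs with a vertex-transitive group whose Sylow 2-subgroup is normal.

## 1. Introduction

Erdős and Gyárfás [4] conjectured that every finite graph of minimum degree at least three contains a cycle whose length is a power of two. Liu and Montgomery [9] proved this when the average degree exceeds a large absolute constant. For small degrees it is known only in special classes, such as 3-connected cubic planar graphs [8].

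For Cayley graphs, Ghaffari and Mostaghim [5] and Ghasemi and Varmazyar [6] treated several explicit families of groups. The best previous result is due to Burkhart [3], who proved the conjecture for Cayley graphs of groups of odd order and of nilpotent groups. For general connected vertex-transitive graphs, Ma and Zhao [10] found cycles of linear length, but their theorem does not prescribe the length.

Our main result removes all assumptions on the group.

**Theorem 1.** *There is an absolute constant $n_0$ such that every finite connected vertex-transitive graph of degree at least 3 with at least $n_0$ vertices contains a cycle whose length is a power of two.*

In particular, the conjecture holds for all connected Cayley graphs of all finite groups of order at least $n_0$, including cubic Cayley graphs of simple groups. Theorem 1 follows from the case $t=2$ of a stronger statement.

**Theorem 2.** *For every integer $t\ge2$ there is $n_0(t)$ with the following property. Let $X$ be a finite connected vertex-transitive graph of degree at least 3 with at least $n_0(t)$ vertices. Then either $X$ is cubic and contains a 4-cycle, or there is an integer $\ell\ge4$ such that $X$ contains a cycle of every even length in $[\ell,\ell^t]$.*

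Thus in degree at least 4, which includes the odd-order case, the number of powers of two occurring as cycle lengths tends to infinity with the order.

The first alternative cannot be omitted. Arrange $n/4$ copies of $K_{2,2}$ in a ring, and join the right side of each copy to the left side of the next by a perfect matching. In this cubic vertex-transitive graph, every cycle shorter than $n/2$ has length 4 or length $2 \pmod 4$.

Our proof uses compactness and gives no numerical value of $n_0$, so it leaves finitely many connected graphs undecided. The next theorem has no restriction on size, and contains both of Burkhart's results.

**Theorem 3.** *Let $X$ be a finite graph of degree at least 3 with a vertex-transitive group of automorphisms whose Sylow 2-subgroup is normal (possibly trivial). Then $X$ contains a cycle whose length is a power of two.*

This applies to every vertex-transitive graph of prime-power order $p^k$, since a Sylow $p$-subgroup of its automorphism group is transitive. It also applies to every graph of odd order with a solvable vertex-transitive group, since a Hall $2'$-subgroup is transitive.

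**Method.** If the balls of $X$ grow quickly at some scale, we chain together many cycles, each of which can be traversed in two ways of nearly equal length. These are the *adjusters* of Liu and Montgomery [9], and we chain them as they do. To construct them in degree 3, we use Tutte's non-separating cycles [14] and random translates. Bondy and Vince [2] used non-separating cycles to find two cycle lengths differing by one or two. If growth is slow at every scale, we pass to an infinite limit graph and use periodic double rays.

**Notation and quoted results.** Graphs are simple and locally finite, except for the multigraphs in Section 6. We write $V=V(X)$ and identify subgraphs with their vertex sets when convenient, so $|H|$ counts vertices. The ball of radius $r$ about $v$ is $B(v,r)$. In a vertex-transitive graph its size is denoted by $\gamma(r)$. Besides standard facts such as Menger's theorem, we use the following.

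* **(W)** (Watkins and Mader; see [7, Theorem 3.4.2].) A finite connected vertex-transitive graph of degree $d\ge3$ has connectivity at least $2(d+1)/3$. In particular, it is 3-connected.
* **(T)** (Trofimov [13], in the form given by Woess; see [11, Theorem 2.1].) Let $X$ be connected and vertex-transitive, with $\gamma(r)$ bounded by a polynomial. Then $\operatorname{Aut}X$ has a normal subgroup $K$ with finite orbits such that $\operatorname{Aut}(X)/K$ is finitely generated, is virtually nilpotent, and acts on the $K$-orbits with finite stabilizers.
* **(B)** (Burkhart [3].) A connected Cayley graph of odd order and degree at least 3 contains a cycle whose length is a power of two.

Result (B) and the Feit–Thompson theorem are used only for Theorem 3.

## 2. Two lemmas on 3-connected graphs

In this section $X$ is 3-connected and may be infinite. The first lemma is a localized form of classical results of Tutte [14] and Thomassen and Toft [12].

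**Lemma 4.** *Let $C$ be a cycle, and let $U$ be a component of $X-C$ with $V\setminus U$ finite. Then there is an induced cycle $A\subseteq V\setminus U$ such that $X-A$ is connected. If $C$ is odd, then $A$ can be chosen odd.*

*Proof.* If $C$ is odd, call the odd cycles admissible. Otherwise call all cycles admissible. Choose an admissible cycle $A\subseteq V\setminus U$ so that the component $U'\supseteq U$ of $X-A$ is maximal and, subject to this, $A$ is shortest. A chord would split $A$ into two shorter cycles, one of them admissible. So $A$ is induced.

By 3-connectivity, every component of $X-A$ has at least three neighbours on $A$. Let $S\subseteq A$ be the set of neighbours of $U'$. By maximality, no admissible cycle avoids both $U'$ and some vertex of $S$. Hence every component $F\ne U'$ of $X-A$ has the following two properties.

1. *$F$ has no two neighbours $x,y\in A$ such that both open arcs between them meet $S$.* Otherwise an $x$–$y$ path through $F$ forms two cycles with these arcs, each missing a vertex of $S$. Their lengths sum to $|A|$ modulo 2, so one is admissible.
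2. *$F$ has at most two neighbours in $S$.* Otherwise take a subdivided claw with three leaves in $S$ and all other vertices in $F$. It forms three cycles with the three arcs between its leaves, each missing a leaf. Again their lengths sum to $|A|$ modulo 2.

Suppose such a component $F$ exists. By property 2, it has a neighbour in some component $I$ of $A-S$. Let $s,s'\in S$ be the vertices bounding $I$. By property 1, every component of $X-A$ with a neighbour in $I$ has all its neighbours in $I\cup\{s,s'\}$. Since $A$ is induced, $\{s,s'\}$ separates $I$ from $U'$, a contradiction. ∎

Call two vertices of a cycle *almost opposite* if the two arcs between them differ in length by 1 or 2.

**Lemma 5.** *Let $A$ be an induced cycle with $X-A$ connected, and let $T$ be a set of three vertices outside $A$. Then there are almost opposite vertices $a,b\in A$ and disjoint paths from $a$ and $b$ to $T$ that meet $A$ only in their first vertices.*

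*Proof.* Form $Y$ from $X-A$ by adding edges so that $T$ is a triangle. Let $B$ be the block of $Y$ containing $T$. Each component of $Y-B$ has exactly one neighbour in $B$. Define $\pi:Y\to B$ by sending each such component to that neighbour and fixing $B$ pointwise. The fibres of $\pi$ are connected.

Suppose almost opposite vertices $a,b$ have neighbours $a',b'\notin A$ with $\pi(a')\ne\pi(b')$. Join $a'$ to $\pi(a')$ and $b'$ to $\pi(b')$ within their fibres. Since $B$ is 2-connected, these paths extend disjointly to $T$. Stopped at their first vertices in $T$, they use no added edge, and we are done.

Suppose there is no such pair. Every vertex of $A$ has a neighbour outside $A$, so $\pi$ is constant on the outside neighbours of each almost opposite pair. Two vertices are almost opposite when they are $k=\lfloor(|A|-1)/2\rfloor$ steps apart, and $\gcd(k,|A|)\le2$. Hence $\pi$ takes at most two values on all the outside neighbours of $A$. These values separate $A$ from the rest of $B$ in $X$. As $|B|\ge3$, this contradicts 3-connectivity. ∎

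## 3. Fast growth

**Proposition 6.** *Let $t,\lambda,R$ be positive integers, and let $X$ be a finite connected vertex-transitive graph of degree $d\ge3$. Put $N=\gamma(R)$, and suppose that*
$$\gamma(4R)\le\lambda N,\qquad N\ge(100\lambda R)^{1200t}.$$
*Then, for some integer $\ell\ge4$, $X$ contains a cycle of every even length in $[\ell,\ell^t]$.*

*Proof.* By (W), $X$ is 3-connected. It has a cycle of length at most $8R$, since otherwise
$$\gamma(4R)\ge(d-1)^{4R}\ge(d+1)^{2R}\ge N^2>\lambda N.$$
Put $q_0=100\lambda R$, and distinguish two cases.

* *Odd case:* $X$ has an odd cycle $C$ of length less than $q_0^{14}$. Put $q=q_0^{14}$.
* *Even case:* $X$ has no such cycle. Put $q=q_0$, and let $C$ be any cycle of length at most $8R$.

In both cases $|C|<q$, $q\ge100\lambda R$ and $N\ge q^{85t}$. Define
$$\rho=q^{11},\qquad L=q^{13},\qquad \ell=q^{27},\qquad M=q^{27t+15}.$$
Then $N\ge qM^2\ge100M^2$.

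**Step 1: connecting while avoiding a small set.** We claim the following.

> If $W\subseteq V$ and $q|W|<N$, then there is $W^+\supseteq W$ with $|W^+|\le q|W|$ such that any $u,v\notin W^+$ are joined in $X-W$ by a path of length at most $q\operatorname{dist}(u,v)$.

We average over geodesics, as in the proof of local expansion of vertex-transitive graphs [1]. For $v\in V$, choose a uniformly random vertex of $B(v,4R)$, and then a uniformly random geodesic $\Gamma_v$ from $v$ to it. The function $p(v,w)=\Pr(w\in\Gamma_v)$ is invariant under automorphisms, and $\sum_w p(v,w)\le5R$. By transitivity and double counting, $\sum_v p(v,w)\le5R$ for each $w$. Hence the set
$$W^+=\{v:\Pr(\Gamma_v\text{ meets }W)\ge1/(2\lambda)\}$$
contains $W$ and has size at most $10\lambda R|W|\le q|W|$.

If $v\notin W^+$, then fewer than $\gamma(4R)/(2\lambda)\le N/2$ vertices of $B(v,4R)$ fail to be joined to $v$ by a geodesic avoiding $W$. Suppose $u,v\notin W^+$ and $\operatorname{dist}(u,v)\le3R$. The $N$ vertices of $B(u,R)$ lie in both $B(u,4R)$ and $B(v,4R)$, so one of them is joined in this way to both $u$ and $v$. Thus $u$ and $v$ are at distance at most $8R$ in $X-W$.

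For general distinct $u,v\notin W^+$, replace each inner vertex of a $u$–$v$ geodesic by a vertex outside $W^+$ within distance $R$ of it. This is possible because $|W^+|<N$. Consecutive vertices of the new sequence are at distance at most $2R+1\le3R$. The claim follows, since $8R\le q$.

We shall mostly use the claim in this form:

**(1)** *If $q|W|<N$, and $F,F'$ lie in a common ball of radius $r$ and each have more than $q|W|$ vertices, then $X-W$ contains an $F$–$F'$ path of length at most $2qr$.*

**Step 2: a short cycle with two good terminals.** The nonempty set $V\setminus C^+$ lies in one component of $X-C$. Lemma 4 therefore gives an induced cycle $A\subseteq C^+$ with $X-A$ connected. We have $|A|<q^2$, and in the odd case we take $A$ odd.

For each $x\in A$, choose a connected subgraph $J_x$ of $X-A$ that has $q^3+1$ vertices and contains a neighbour of $x$. The union $J$ of these subgraphs has at most $q^5$ vertices. So $\bigcup_{z\in J}(A\cup\{z\})^+$ has at most $q^8$ vertices. Apply Lemma 5 to a triple $T$ outside this set, obtaining almost opposite vertices $a,b$. We claim:

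**(2)** *For every $z\in V$ there is a connected subgraph $D_z$ of $X-(A\cup\{z\})$ that has $q^3+1$ vertices and contains a neighbour of a vertex in $\{a,b\}\setminus\{z\}$.*

If $z\notin J$, take $J_x$ with $x\in\{a,b\}\setminus\{z\}$. If $z\in J$, one of the two paths from Lemma 5 avoids $z$. Its second vertex lies in the component of $X-(A\cup\{z\})$ that contains $V\setminus(A\cup\{z\})^+$. This component has at least $N-q^3>q^3$ vertices, which proves (2).

**Step 3: attaching two large shallow trees.** Fix $o\in A$, and put
$$\Omega=\{g\in\operatorname{Aut}X:\operatorname{dist}(o,go)\le R\}.$$
The size of $\Omega$ is $N$ times the order of a vertex stabilizer. So, for uniformly random $g\in\Omega$, we have $\Pr(gx=y)\le1/N$ for all $x,y$. Hence, for all $S,S'\subseteq V$,
$$\Pr(gS\cap S'\ne\emptyset)\le|S||S'|/N.\tag{3}$$

Let $F$ be a tree in $X$ with $M$ vertices, rooted at $o$ and of depth at most $R$. For $z\in V$ and $g\in\Omega$, both $D_z$ and $gF$ lie in $B(o,2q^3)$. Apply (1) to them with $W=A\cup\{z\}$, and extend through $D_z$ using (2). This gives a path $Q(z,g)$ from $\{a,b\}$ to $gF$ that avoids $z$, meets $A$ only in its first vertex, and has at most $q^5$ vertices. Fix one such path for every pair $(z,g)$.

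Choose $g_1,g_2\in\Omega$ independently and uniformly. Put $F_i=g_iF$ and $Q_i=Q(o,g_i)$. By (3) and independence, the probability that $F_1$ meets $F_2$, or that some $F_i$ meets $A\cup Q_{3-i}$, is at most $5M^2/N<1$. Fix a choice for which none of these intersections occurs.

Form $Y$ from $X$ by deleting $A\setminus\{a,b\}$ and contracting each $F_i$ to a vertex $f_i$. For every vertex $z$ of $Y$, there is a path $P_z$ from $\{a,b\}$ to $\{f_1,f_2\}$ in $Y-z$ with at most $q^5$ vertices. Indeed, we can take it inside the image of $Q_{3-i}$ if $z=f_i$, and inside the image of $Q(z,g_1)$ otherwise.

The graph $P_a\cup\bigcup_{z\in P_a}P_z$ has at most $2q^{10}$ vertices, and no single vertex meets all its paths from $\{a,b\}$ to $\{f_1,f_2\}$. By Menger's theorem it contains two disjoint such paths.

Undoing the contractions gives disjoint trees $T_a,T_b$, rooted at $a,b$ and meeting $A$ only in their roots. Each has between $M$ and $2M$ vertices, and depth at most $2q^{10}+2R\le\rho$. The subgraph $E=A\cup T_a\cup T_b$ lies in $B(o,\rho)$ and has at most $5M$ vertices. Note that $gE\subseteq B(o,2\rho)$ for all $g\in\Omega$.

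**Step 4: chaining translates.** For $g\in\Omega$, call $ga$ and $gb$ the *terminals* of $gA$, and call $gT_a$ and $gT_b$ their trees.

A *$k$-chain* $Z$ consists of $k$ disjoint such translates of $A$, joined in a row by $k-1$ disjoint paths. Each path joins a terminal of one translate to a terminal of the next, and otherwise avoids the translates. Two terminals remain free. We require their trees to be disjoint and to meet $Z$ only in their roots.

For $1\le k\le\ell^t$ we construct $k$-chains $Z_k\subseteq B(o,L)$ with $|Z_k|\le kL$. Start with $Z_1=A$. Given $Z_k$ with $k<\ell^t$, let $T',T''$ be the trees of its free terminals. Since $|Z_k\cup T'\cup T''|\le5M$, (3) gives $g\in\Omega$ such that $gE$ avoids $Z_k\cup T'\cup T''$.

Put $W=Z_k\cup gA$. Then $q|W|\le q\ell^tL<M$. By (1), $X-W$ contains a path of length at most $4q\rho$ from $T'\cup T''$ to $gT_a\cup gT_b$. Pass to a minimal such subpath, so that its interior avoids all four trees. Extend it to the roots within the two trees containing its ends.

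Adding this path and $gA$ to $Z_k$ gives $Z_{k+1}$, and the two untouched trees belong to its free terminals. We have added at most $4q\rho+2\rho+q^2+1\le L$ vertices, all in $B(o,L)$.

In the same way, applying (1) to the trees of the free terminals of $Z_k$, with $W=Z_k$, joins these terminals by a path in $B(o,L)$ whose interior avoids $Z_k$. Its length $c_k$ satisfies $1\le c_k\le L$. This works for every $k\le\ell^t$.

**Step 5: the cycle lengths.** Let $u_k$ be the length of the path in $Z_k$ between the free terminals that takes the shorter arc of every translate of $A$. Then $1\le u_1\le L$ and $1\le u_{k+1}-u_k\le L$. So $s_k=u_k+c_k$ satisfies
$$k\le s_k\le(k+1)L,\qquad s_{k+1}\le s_k+2L.$$
Let $\delta\in\{1,2\}$ be the difference between the lengths of the two $a$–$b$ arcs of $A$. Switching arcs gives cycles of all lengths
$$s_k+i\delta\qquad(0\le i\le k).$$

In the odd case, $\delta=1$. In the even case, $B(o,L)$ induces a bipartite graph, since otherwise $X$ would have an odd cycle of length at most $2L+1<q^{14}$. In that case every $s_k$ is even.

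Let $m\in[\ell,\ell^t]$ be even. Then $s_{2L}\le m\le s_{\ell^t}$. Choose the largest $k\in[2L,\ell^t]$ with $s_k\le m$. We have $0\le m-s_k\le2L\le k$, and $\delta$ divides $m-s_k$. Hence $m$ is a cycle length. ∎

## 4. Polynomial growth

Let $\tau$ be an automorphism of a connected graph $X$, and suppose all vertex orbits of $\tau$ are infinite. A *double ray* is a two-way infinite path. Call it *periodic* if some nontrivial power of $\tau$ preserves it. That power then shifts it along itself.

**Lemma 7.** *Let $D,D'$ be disjoint periodic double rays, and let $I$ be a finite segment of $D$. Suppose $P,P'$ are paths with the same ends as $I$ that avoid $D'$, meet $D$ only within $I$, and differ in length by 1 or 2. Then $X$ contains cycles of all sufficiently large even lengths.*

*Proof.* Choose a power $\sigma\ne1$ of $\tau$ that preserves $D$ and $D'$ and for which the sets $\sigma^j(I\cup P\cup P')$, $j\in\mathbb Z$, are pairwise disjoint. Form $Z$ from $D$ by replacing every $\sigma^jI$ with $\sigma^j(P\cup P')$.

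Let $Q$ be a shortest path from $D'$ to $Z$, and let $r$ be its length. After exchanging $P$ and $P'$ if necessary, $Q$ ends on the double ray $D''\subseteq Z$ that uses all the paths $\sigma^jP$. Let $p$ be the sum of the distances by which $\sigma$ shifts $D'$ and $D''$.

For large $k$, the paths $Q$ and $\sigma^kQ$ are disjoint. With segments of $D'$ and $D''$ they form a cycle of length $2r+kp$. This cycle contains at least $k-1$ translates of $P$, each of which can be independently replaced by the corresponding translate of $P'$. We obtain all lengths $2r+kp+i\delta$ with $0\le i<k$, for a fixed $\delta\in\{\pm1,\pm2\}$. As $k$ runs over the large even integers, these include all large even integers. ∎

**Proposition 8.** *Let $X$ be an infinite connected vertex-transitive graph of degree $d\ge3$ and polynomial growth. Suppose that deleting at most two vertices never leaves a finite component. Then either $X$ is cubic and contains a 4-cycle, or $X$ contains cycles of all sufficiently large even lengths.*

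*Proof.* Take $K$ as in (T). The infinite group $\operatorname{Aut}(X)/K$ has a torsion-free nilpotent subgroup $H$ of finite index. Let $\tau\in\operatorname{Aut}X$ map to a nontrivial central element of $H$. The stabilizers in (T) are finite, so all $\tau$-orbits are infinite.

For a $K$-orbit $\beta$, centrality shows that the diameter of $\beta\cup\tau\beta$ in $X$ depends only on the $H$-orbit of $\beta$. There are finitely many such $H$-orbits. So there is a constant $c$ with
$$\operatorname{dist}(v,\tau v)\le c\qquad\text{for all }v\in V.$$

**Case 1: $\tau$ has infinitely many orbits.** Let $S\subseteq V$ be finite. Only finitely many $\tau$-orbits come within distance $c$ of $S$; call them *near*. For $w$ outside the near orbits, let $Y_w$ be the union of the $\langle\tau\rangle$-translates of a geodesic from $w$ to $\tau w$. This is a connected $\tau$-invariant subgraph avoiding every $\tau^jS$. We draw two conclusions.

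*(a) Every finite union of $\tau$-orbits is avoided by a periodic double ray.* Let $S$ represent these orbits. Take a shortest path in $Y_w$ between two distinct vertices of a common orbit, say from $u$ to $\tau^ju$. Its vertices other than the last lie in distinct orbits. Its translates by powers of $\tau^j$ therefore form a periodic double ray.

*(b) For every finite $S$, some component of $X-S$ has finite complement.* Fix $w$ outside the near orbits. For any $v$, all but finitely many translates of a $v$–$w$ path avoid $S$. So the component containing $Y_w$ contains all but finitely many vertices of each orbit. If the orbit of $v$ is not near, this component contains all of $Y_v$. This proves (b).

By (b) and the hypothesis, $X$ is 3-connected, and in particular has a cycle. By (b) and Lemma 4, it has an induced cycle $A$ with $X-A$ connected. By (a), some periodic double ray $D$ avoids $A$.

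Apply Lemma 5 to three vertices of $D$, and stop the two paths when they first meet $D$. Together with the two arcs of $A$, they give paths $P,P'$ that have the same ends on $D$, otherwise avoid $D$, and differ in length by 1 or 2. The set $D\cup P\cup P'$ meets finitely many orbits, so by (a) it is avoided by a periodic double ray $D'$. Lemma 7 now applies.

**Case 2: $\tau$ has finitely many orbits.** Choose a height function $h:V\to\mathbb Z$ with $h(\tau v)=h(v)+1$. Its level sets are finite, and it changes by a bounded amount along edges.

For finite $S$, all sufficiently high vertices lie in one component $U^+(S)$ of $X-S$. To see this, translate a finite connected subgraph containing levels 0 and 1. Likewise, all sufficiently low vertices lie in one component $U^-(S)$.

Call $S$ a *cut* if $U^+(S)\ne U^-(S)$, that is, if $X-S$ has two infinite components. Cuts exist, and automorphisms map cuts to cuts. Let $\kappa$ be the minimum size of a cut.

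Call a double ray a *line* if its heights tend to $-\infty$ in one direction and to $+\infty$ in the other. Every line meets every cut. By transitivity, every vertex lies in a cut of size $\kappa$. Hence:

**(4)** *Any $\kappa$ disjoint lines cover $V$.*

We next find $\kappa$ disjoint periodic lines. Let $S$ be a cut of size $\kappa$. Choose $r$ with $\{h>r\}\subseteq U^+(S)$ and $\{h<-r\}\subseteq U^-(S)$. Fix $m>2r$, and put $S_j=\tau^{mj}S$.

A set of fewer than $\kappa$ vertices is not a cut. It is therefore avoided by a path from height below $-r$ to height above $m+r$, and such a path meets both $S_0$ and $S_1$. By Menger's theorem there are $\kappa$ disjoint $S_0$–$S_1$ paths.

Their inner vertices lie in $I_0=U^+(S_0)\cap U^-(S_1)$, which has heights in $[-r,m+r]$. The sets $I_j=\tau^{mj}I_0$ and $S_j$, for $j\in\mathbb Z$, are pairwise disjoint. For $I_{j-1},S_j,I_j$ this holds because $S_j$ is a cut, and for all other pairs it follows from the heights. The translates of our paths by powers of $\tau^m$ therefore form $\kappa$ disjoint lines. These are permuted by $\tau^m$, so they are periodic.

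By (4) these lines cover $V$. Each is induced, because using a chord would omit a vertex, contrary to (4). Thus every vertex has exactly $d-2\ge1$ neighbours on other lines. In particular, $\kappa\ge2$.

*Suppose $\kappa\ge3$.* Take three of the lines, $D_1,D_2,D_3$, with an edge $uv$ from $u\in D_1$ to $v\in D_2$. Let $\sigma\ne1$ be a power of $\tau$ preserving each of them. Consider the paths
$$P=u,\,v\cdots\sigma v,\,\sigma u\cdots\sigma^2u,\,\sigma^2v\cdots\sigma^3v,\,\sigma^3u,$$
$$P'=u,\,v\cdots\sigma^2v,\,\sigma^2u\cdots\sigma^3u,$$
where the dots denote segments of $D_1$ or $D_2$. Each path uses one period of $D_1$ and two periods of $D_2$. They use four and two translates of $uv$, respectively, so their lengths differ by 2. Lemma 7 applies with $D=D_1$ and $D'=D_3$.

*Suppose $\kappa=2$.* Write the lines as $(x_i)_{i\in\mathbb Z}$ and $(y_j)_{j\in\mathbb Z}$, both directed towards height $+\infty$. Call an edge $x_iy_j$ the *rung* $(i,j)$, of *weight* $i+j$.

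Say that rungs $(i,j)$ and $(i',j')$ *cross* if $i<i'$ and $j>j'$. In that case
$$\dots x_{i-1}x_iy_jy_{j+1}\dots\qquad\text{and}\qquad\dots y_{j'-1}y_{j'}x_{i'}x_{i'+1}\dots$$
are disjoint lines, so (4) gives $(i',j')=(i+1,j-1)$. Crossing rungs thus have equal weight and lie on a 4-cycle. We may therefore assume that $d\ge4$ or that no rungs cross.

The set $\Sigma$ of weights is unbounded in both directions. We claim that consecutive elements $s<s'$ of $\Sigma$ satisfy $s'-s\le2$.

Call a rung *low* if its weight is at most $s$, and *high* otherwise. No low rung crosses a high rung. Let $a,b$ be the largest first and second coordinates of low rungs, and let $a',b'$ be the smallest first and second coordinates of high rungs. Since every vertex lies on a rung, $a\le a'\le a+1$ and $b\le b'\le b+1$. If $(a,b)$ is a low rung and $(a',b')$ is a high rung, the claim follows.

Otherwise, by symmetry, we may assume $(a,b)$ is not a low rung. Then every low rung at $x_a$ crosses every low rung at $y_b$. So the only low rungs at these vertices are $(a,b-1)$ and $(a-1,b)$, and $d\ge4$. Hence there are high rungs $(a,j)$ and $(i,b)$, with $j\ge b$ and $i\ge a$. Either one of them is $(a,b)$, or they cross and have weight $a+b+1$. Thus $s'\le a+b+1\le s+2$, proving the claim.

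It follows that $\Sigma$ is a whole parity class, or contains two consecutive integers $s,s+1$. In the second case, for every $k$, one of $s+k$ and $s+1+k$ lies in $\Sigma$. In both cases every positive even $k$ is a difference of two weights. The corresponding rungs do not cross, and they bound a cycle of length $k+2$. ∎

## 5. Proof of Theorems 1 and 2

Fix $t\ge2$, and put $C=1200t$ and $\lambda=4^C$. Suppose there are graphs $X_1,X_2,\dots$ that are finite, connected and vertex-transitive of degree at least 3, have orders tending to infinity, and satisfy neither alternative of Theorem 2.

In a given $X_n$, choose a positive integer $R$ maximizing $\gamma(R)/R^C$. Then $\gamma(4R)\le\lambda\gamma(R)$, so Proposition 6 forces $\gamma(R)<(100\lambda R)^C$. By the choice of $R$,
$$\gamma(r)<(100\lambda r)^C\qquad\text{for all }r\ge1.\tag{5}$$

In particular the degrees are bounded. By a diagonal argument, we may assume that for each $r$ the isomorphism type of the rooted ball of radius $r$ in $X_n$ is eventually constant. These balls determine an infinite connected graph $X$ of degree at least 3 that satisfies (5). Any two balls of equal radius in $X$ are isomorphic as rooted graphs, so $X$ is vertex-transitive by König's lemma.

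Suppose deleting at most two vertices of $X$ leaves a finite component. This component and its neighbours lie in the interior of some ball. The same separation would then occur in $X_n$ for large $n$, contrary to (W). So Proposition 8 applies to $X$.

If $X$ is cubic and contains a 4-cycle, the same is true of $X_n$ for large $n$. Otherwise, for some $\ell\ge4$, $X$ contains cycles of all even lengths in $[\ell,\ell^t]$. One cycle of each of these lengths can be found in a single ball, and hence in $X_n$ for large $n$. Both cases contradict the choice of $X_n$. This proves Theorem 2.

For $\ell\ge4$, the interval $[\ell,\ell^2]$ contains a power of two. Theorem 1 follows. ∎

## 6. Proof of Theorem 3

Let $G\le\operatorname{Aut}X$ be the given group. Passing to a component and the group induced on it by its stabilizer, we may assume that $X$ is connected. The ideas of lifting figure-eights, and of lifting cycles through a normal 2-subgroup, come from [3].

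### Groups of odd order

Suppose $|G|$ is odd. If $G$ acts regularly, apply (B). Otherwise let $N$ be maximal among the normal subgroups of $G$ that act semiregularly. Then $N\ne G$. Let $M/N$ be a minimal normal subgroup of $G/N$. It is abelian by the Feit–Thompson theorem.

The vertex stabilizers in $M$ are nontrivial and all have the same order. Since $X$ is connected, some edge $uv$ has $M_u\ne M_v$. Thus $M_u$ moves $v$, and $M_v$ moves $u$. A group of odd order cannot interchange two objects, so the $G$-images of $(u,v)$ form an orientation $D$ of a subgraph of $X$.

Let $Y=D/N$ be the quotient directed multigraph. As $N$ is semiregular, $D\to Y$ is a covering. The group $G$ is transitive on the vertices and on the arcs of $Y$. Since $|G|$ is odd, no two distinct vertices of $Y$ are joined by arcs in both directions. For each vertex $y$ of $Y$, the stabilizer $M_y$ moves every arc at $y$, so each such arc has an $M_y$-orbit of size at least 3.

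We find two cycles in the underlying multigraph of $Y$ that have the same length $m\in\{1,2,4\}$ and meet in exactly one vertex $y$.

* If the arcs are loops, take two loops at $y$.
* If there are parallel arcs that are not loops, take a parallel pair entering $y$ and a parallel pair leaving $y$.
* Otherwise take arcs $x\to y\to z$. The orbits $M_yx$, $M_xy$, $M_zy$ and $M_yz$ each have at least three vertices. Since $M$ acts on $Y$ through the abelian group $M/N$, all arcs from $M_yx$ to $M_xy$, and from $M_zy$ to $M_yz$, are present. Also $M_y$ fixes $My$ pointwise, so $x,z\notin My$. Choose
$$x'\in M_yx\setminus\{x\},\quad z'\in M_yz\setminus\{z\},\quad y'\in M_zy\setminus\{y\},\quad y''\in M_xy\setminus\{y,y'\}.$$
The 4-cycles $yzy'z'$ and $yxy''x'$ meet only in $y$.

Lift the two cycles from a vertex $\tilde y$ above $y$. The lifts end at $\alpha\tilde y$ and $\beta\tilde y$, for some $\alpha,\beta\in N$. Consider the multigraph on $H=\langle\alpha,\beta\rangle$ with an edge from $h$ to $h\alpha$ and an edge from $h$ to $h\beta$, for each $h\in H$. The preimage of the two cycles contains this multigraph with every edge replaced by a path of length $m$.

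A loop or a pair of parallel edges in this multigraph gives a cycle of length $m$ or $2m$ in $X$. If there is neither, the multigraph is a connected 4-regular Cayley graph of odd order. Then (B) gives a cycle of length $2^km$ in $X$.

### The general case

Let $P$ be the normal Sylow 2-subgroup of $G$.

First suppose that some vertex $v$ has distinct neighbours $u$ and $gu$, with $g\in P$. We may assume $gv\ne v$. Indeed, if $gv=v$, then $P_u\ne P_v$. These groups have equal order, so some $h\in P_u$ moves $v$, and we replace $g$ by $gh$.

The $\langle g\rangle$-orbits $O_u$ and $O_v$ now have sizes that are powers of two greater than 1. Every vertex of either orbit has at least two neighbours in the other. There are three possibilities.

* If $O_u=O_v$, this orbit induces a Cayley graph of degree at least 2 on a cyclic 2-group. Its connection set has an element of order at least 4, which gives the required cycle.
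* If $O_u\ne O_v$ and $|O_u|=|O_v|$, the translates of the path $u,v,gu$ form a cycle of length $2|O_u|$.
* If the sizes differ, some power $g'$ of $g$ fixes the smaller orbit pointwise and moves a vertex $w$ of the larger. Then $w$ and $g'w$ have two common neighbours, giving a 4-cycle.

We may therefore assume that each vertex has at most one neighbour in each $P$-orbit. Then $P_v$ fixes all neighbours of $v$, so $P$ is semiregular by connectedness.

Suppose some edge lies inside a $P$-orbit. Then every $P$-orbit induces a perfect matching. As the degree is at least 3, there are two distinct adjacent orbits. Together they induce a 2-regular graph whose edges alternate between lying inside an orbit and joining the two orbits. Four steps along one of its cycles lead from a vertex $u$ to $gu$, for some $g\in P$. This element rotates the cycle by four steps, so the length of the cycle is four times a power of two.

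In the remaining case, $X$ is a regular cover of the simple graph $X/P$, which has the same degree. The odd-order group $G/P$ acts transitively on $X/P$, so $X/P$ has a cycle of length $2^k$. This lifts to a cycle of length $2^k\operatorname{ord}(g)$, for some $g\in P$. That length is a power of two. ∎

## References

1. L. Babai and M. Szegedy, Local expansion of symmetrical graphs, *Combin. Probab. Comput.* 1 (1992), 1–11.
2. J. A. Bondy and A. Vince, Cycles in a graph whose lengths differ by one or two, *J. Graph Theory* 27 (1998), 11–15.
3. M. C. Burkhart, Odd-ordered Cayley graphs satisfy Erdős–Gyárfás, arXiv:2611.05060 (2026).
4. P. Erdős, Some old and new problems in various branches of combinatorics, *Discrete Math.* 165/166 (1997), 227–231.
5. M. H. Ghaffari and Z. Mostaghim, Erdős–Gyárfás conjecture for some families of Cayley graphs, *Aequationes Math.* 92 (2018), 1–6.
6. M. Ghasemi and R. Varmazyar, On the Erdős–Gyárfás conjecture for some Cayley graphs, *Mat. Vesnik* 73 (2021), 37–42.
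7. C. Godsil and G. Royle, *Algebraic Graph Theory*, Springer, 2001.
8. C. C. Heckman and R. Krakovski, Erdős–Gyárfás conjecture for cubic planar graphs, *Electron. J. Combin.* 20(2) (2013), P7.
9. H. Liu and R. Montgomery, A solution to Erdős and Hajnal's odd cycle problem, *J. Amer. Math. Soc.* 36 (2023), 1191–1234.
10. J. Ma and Z. Zhao, Linear circumference in vertex-transitive graphs, arXiv:2610.02053 (2026).
11. R. Tessera and M. C. H. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, *Combinatorica* 41 (2021), 263–298; arXiv:1908.06044.
12. C. Thomassen and B. Toft, Non-separating induced cycles in graphs, *J. Combin. Theory Ser. B* 31 (1981), 199–224.
13. V. I. Trofimov, Graphs with polynomial growth, *Math. USSR-Sb.* 51 (1985), 405–417.
14. W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* (3) 13 (1963), 743–767.
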